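\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\newtheorem{thrm}{Theorem}[subsection]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{lemm}[thrm]{Lemma}
\newtheorem{corr}[thrm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{nttn}[thrm]{Notation}
\newtheorem{rmrk}[thrm]{Remark}
\newcommand{\A}{\mathbb A}
\newcommand{\supp}{\mathit{supp}}
\newcommand{\fresh}{\mathbin{\#}}
\newcommand{\sm}{{\mapsto}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\down}[1]{{\downarrow}_{#1}}

\title{Variables as points: absolute Hausdorff denotations for the untyped $\lambda$-calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A space is \emph{reflexive} if its space of continuous self-maps is a retract of it. Reflexive spaces model the untyped $\lambda$-calculus. Scott's examples are not Hausdorff, and work of Hofmann and Mislove and of Rice left open whether any Hausdorff $k$-space with more than one point is reflexive.

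We show that the answer is yes. Every consistent $\lambda$-theory is the theory of a reflexive separable metrizable space. If the theory is extensional, the space is homeomorphic to its own function space with the compact-open topology.

The semantics is absolute in Gabbay's sense: variables are points of the model. We arrange these points into continua along which substitution is a limit, and this forces every continuous function to be determined by its value at one fresh variable. The same idea gives a countable Hausdorff topological combinatory algebra, answering a 1986 question of Barendregt and van Mill.
\end{abstract}

\tableofcontents

\section{Introduction}

We construct an infinite subspace $X$ of the Hilbert cube such that
\[
X\;\cong\;C(X,X),
\]
where $C(X,X)$ is the space of all continuous self-maps of $X$ with the compact-open topology. The equations between $\lambda$-terms that hold in $X$ can be chosen to be any consistent extensional $\lambda$-theory. If we ask only for a retraction, they can be any consistent $\lambda$-theory at all.

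A reader who wants the mechanism first can look at Definition~\ref{d.pins} and then at Proposition~\ref{p.subst}. The main result is Theorem~\ref{t.main}.

\subsection{Can a model of the $\lambda$-calculus be Hausdorff?}

In the untyped $\lambda$-calculus each element is also a function on elements. Cantor's theorem prevents us from taking all functions, and Scott's remedy was to take the continuous ones \cite{Scott72}. His topologies come from an order of approximation, and their points are not even closed.

The Hausdorff $k$-spaces also form a cartesian closed category \cite{Steenrod}, and this one contains all metric spaces. Does it contain a reflexive object with more than one point?

The known results are negative. Hofmann and Mislove proved that compact Hausdorff models are degenerate \cite{HM}. Rice excluded countably compact reflexive objects, and showed that a reflexive Tychonoff space, if there is one, contains no non-constant path \cite{Rice}. To our knowledge the existence question has remained open since then.

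The difficulty is easy to see. Every continuous self-map of a reflexive space has a fixed point, so the space is connected. The usual connected metric spaces contain arcs. We must therefore look among spaces with very few continuous maps, and still find room for all the combinators.

Barendregt and van Mill asked a neighbouring question \cite{BvM}. They call an applicative structure with a topology a \emph{topological combinatory algebra} when its continuous, algebraic and representable functions coincide. They show that an infinite cpo has uncountably many continuous self-maps, and ask whether a non-trivial topological combinatory algebra can be countable.

\subsection{Variables as points}

Our starting point is Gabbay's absolute semantics for first-order logic \cite{Gabbay}. There a variable denotes a copy of itself, called an \emph{atom}, and denotations carry an action of substitution. A binder can then be computed from one fresh atom. In particular, the greatest lower bound of $x$ for which $a$ is fresh equals the meet of all the instances $x[a\sm u]$ \cite[Subsection~4.2]{Gabbay}.

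The corresponding principle for a function $f$ is
\[
f(u)=f(a)[a\sm u]\qquad\text{for fresh }a.
\]
A function that obeys it should be represented by $\lambda a.f(a)$. We make the principle a consequence of continuity.

Since atoms are points of the model, we can decide where they lie. We join $a$ to $u$ by a continuum made of further atoms. As $b$ travels along this continuum, $x[a\sm b]$ travels from $x$ to $x[a\sm u]$. For different pairs $(a,u)$ we use continua that cannot be mapped non-trivially into one another. A continuous $f$ must then carry the continuum to a set on which nothing varies except its own atoms, and the principle follows.

\subsection{The three topologies}

In each case the underlying set is an open term model.
\begin{itemize}
\item For every consistent $\lambda$-theory there is a direct limit of compact metrizable spaces which is reflexive and has exactly that theory (Definition~\ref{d.tau} and Theorem~\ref{t.main}).
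\item A coarser topology has the same properties and is separable and metrizable (Proposition~\ref{p.rho} and Theorem~\ref{t.main}).
\item For the theory of B\"ohm trees, countably many atoms suffice to obtain a Hausdorff topological combinatory algebra (Theorem~\ref{t.countable}).
\end{itemize}
All proofs are in ZFC.

\subsection{Map of the paper}

Section~\ref{s.background} collects what we need about terms and spaces. Section~\ref{s.atoms} lays out the atoms and specifies which topologies are \emph{admissible}. Section~\ref{s.rigid} proves that, in an admissible topology, every continuous function is representable. Section~\ref{s.reflexive} builds two admissible topologies in which the representative also depends continuously on the function. Section~\ref{s.countable} gives the countable model. Earlier work is discussed further in the Conclusions.

\section{Background on terms and spaces}
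\label{s.background}

\subsection{Terms, substitution and freshness}

Our reference for the $\lambda$-calculus is \cite{Barendregt}. The vocabulary of support and freshness is that of nominal sets \cite{GP,Gabbay}.

\begin{defn}
Let $\A$ be an infinite set of \textbf{atoms}, used as variables. We take $\lambda$-terms up to $\alpha$-equivalence, and allow a countable set of constants. So there are countably many closed terms.

A \textbf{$\lambda$-theory} is an equivalence relation on terms which contains $\beta$-conversion and is compatible with application and abstraction. It is \textbf{consistent} if it does not relate all terms, and \textbf{extensional} if it contains $\eta$-conversion.

Fix a consistent $\lambda$-theory $T$, and write $X$ for the set of possibly open terms modulo $T$.
\end{defn}

Two terms are equal in $T$ exactly when their closures over a common list of atoms are equal. Hence $T$ makes sense over any infinite $\A$, and we are free to choose $\A$ later. By consistency, distinct atoms are distinct in $X$, so we regard $\A$ as a subset of $X$.

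\begin{defn}
A \textbf{substitution} is a function $\zeta:\A\to X$. Write $x\zeta$ for its simultaneous capture-avoiding action on $x\in X$. Write $[a\sm u]$ for the substitution that sends $a$ to $u$ and fixes the other atoms.

The \textbf{support} $\supp(x)$ is the set of atoms free in every term representing $x$. Write $a\fresh x$, and call $a$ \textbf{fresh} for $x$, when $a\notin\supp(x)$.
\end{defn}

Substitution is well defined on $X$, commutes with application, and fixes closed terms. Also $(\lambda a.x)u=x[a\sm u]$. Write $\mathbf I=\lambda z.z$ and $\mathbf 1=\lambda yz.yz$.

\begin{lemm}
\label{l.supp}
Suppose $x\in X$, and let $b_1,\dots,b_n$ list $\supp(x)$ without repetition.
\begin{enumerate}
\item $x=Mb_1\cdots b_n$ for some closed term $M$.
\item $x\zeta$ depends only on $\zeta(b_1),\dots,\zeta(b_n)$, and its support lies in the union of their supports.
\item $\supp(xy)\subseteq\supp(x)\cup\supp(y)$ and $\supp(\lambda a.x)\subseteq\supp(x)\setminus\{a\}$.
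\item If $M$ is as in part~1 and $c_1,\dots,c_n$ are distinct atoms, then $\supp(Mc_1\cdots c_n)=\{c_1,\dots,c_n\}$.
\end{enumerate}
\end{lemm}
\begin{proof}
Let $N$ represent $x$. If $b\fresh x$ then some representative omits $b$, so $N[b\sm\mathbf I]$ also represents $x$. Repeating this gives a representative whose free atoms are exactly $b_1,\dots,b_n$. Parts~1 to~3 follow.

For part~4, take a permutation of $\A$ sending each $b_r$ to $c_r$. It maps the representatives of $x$ bijectively to those of $Mc_1\cdots c_n$.
\end{proof}

\begin{defn}
Write $E=\{x\in X\mid \mathbf 1x=x\}$.
\end{defn}

Every abstraction $\lambda a.x$ lies in $E$. If $T$ is extensional then $E=X$.

\begin{lemm}
\label{l.fresh}
If $x\in E$ and $a\fresh x$ then $x=\lambda a.xa$. Hence two elements of $E$ are equal if they agree when applied to one atom that is fresh for both.
\end{lemm}
\begin{proof}
If $a\fresh x$ then $\mathbf 1x=\lambda a.xa$.
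\end{proof}

\subsection{Continua and direct limits}

A \textbf{continuum} is a nonempty compact connected metrizable space. It is \textbf{non-degenerate} if it has more than one point, in which case it has no isolated points.

We use the Baire category theorem for compact Hausdorff spaces, and the fact that a map into a compact space is continuous if its graph is closed. We also use the following published results.

\begin{thrm}
\label{t.facts}
\leavevmode
\begin{enumerate}
\item If $A$ is a nonempty proper closed subset of a continuum, then every component of $A$ meets the boundary of $A$ \cite[Section~6.1]{Engelking}.
\item The quotient of a compact metrizable space $Z$ by an equivalence relation that is closed in $Z\times Z$ is compact and metrizable \cite{Engelking}.
\item Let $Y_0\subseteq Y_1\subseteq\cdots$ be compact Hausdorff spaces, each a subspace of the next. Give their union $Y$ the \textbf{direct limit} topology, in which a set is closed when its trace on each $Y_n$ is closed. Then $Y$ is a normal Hausdorff $k$-space with each $Y_n$ as a subspace. If $Y'$ is another such limit, then $Y\times Y'$ is the direct limit of the spaces $Y_n\times Y'_n$ \cite{FT}.
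\item There is a non-degenerate continuum $\mathbf C$ such that every continuous map from a subcontinuum of $\mathbf C$ into $\mathbf C$ is constant or is the inclusion (Cook \cite{Cook}).
\end{enumerate}
\end{thrm}

\begin{corr}
\label{c.cook}
There are pairwise disjoint non-degenerate continua $K_0,K_1,\dots$ such that, for $i\neq j$, every continuous map from a subcontinuum of $K_i$ to $K_j$ is constant.
\end{corr}
\begin{proof}
$\mathbf C$ is an infinite metric space, so it contains a sequence of pairwise disjoint closed balls of positive radius. Let $K_i$ be the component of the centre in the $i$th ball. Apply parts~1 and~4 of Theorem~\ref{t.facts}.
\end{proof}

\subsection{Reflexive spaces}

For a space $Y$, give the set $C(Y,Y)$ of continuous self-maps the \textbf{compact-open} topology. This is generated by the sets $\{f\mid f(K)\subseteq U\}$ for compact $K$ and open $U$. Every continuous map $Z\times Y\to Y$ has a continuous transpose $Z\to C(Y,Y)$.

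\begin{lemm}
\label{l.graphopen}
Suppose $Y$ is Hausdorff, $K\subseteq Y$ is compact, and $W\subseteq K\times Y$ is open. Then $\{f\mid (a,f(a))\in W\text{ for all }a\in K\}$ is open in $C(Y,Y)$.
\end{lemm}
\begin{proof}
Take $f$ in this set. Each $a\in K$ has a compact neighbourhood $N_a$ in $K$ and an open $U_a\supseteq f(N_a)$ with $N_a\times U_a\subseteq W$. Finitely many $N_a$ cover $K$. The corresponding conditions $g(N_a)\subseteq U_a$ define a neighbourhood of $f$ inside the set.
\end{proof}

\begin{defn}
\label{d.reflexive}
Call $Y$ \textbf{reflexive} when evaluation $C(Y,Y)\times Y\to Y$ is continuous and there are continuous maps
\[
F:Y\to C(Y,Y),\qquad G:C(Y,Y)\to Y,\qquad\text{with }F\circ G=\mathrm{id}.
\]
Given $F$, $G$ and a point for each constant, terms are interpreted under valuations $\varsigma:\A\to Y$ by
\[
\sem a_\varsigma=\varsigma(a),\qquad
\sem{MN}_\varsigma=F(\sem M_\varsigma)(\sem N_\varsigma),\qquad
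\sem{\lambda a.M}_\varsigma=G\bigl(y\mapsto\sem M_{\varsigma[a:=y]}\bigr).
\]
The \textbf{theory} of $Y$ consists of the equations that hold under all valuations.
\end{defn}

\begin{rmrk}
\label{r.kspace}
Continuity of evaluation makes $C(Y,Y)$ an exponential $Y^Y$ in the category of all topological spaces.

In the category of Hausdorff $k$-spaces, the exponential is the $k$-space associated with the compact-open topology \cite{Steenrod}. If a Hausdorff $k$-space $Y$ satisfies Definition~\ref{d.reflexive}, then $C(Y,Y)$ is a retract of $Y$ and so is a $k$-space already. Thus $Y$ is a reflexive object of that category.
\end{rmrk}

\section{Continua of atoms}
\label{s.atoms}

\subsection{Pins and charts}

Fix $K_0,K_1,\dots$ as in Corollary~\ref{c.cook}. Let $P$ be their topological sum, and write $P_n=K_0\cup\dots\cup K_n$.

\begin{defn}
\label{d.atoms}
For each $i\geq1$ choose distinct points $s_i,t_i\in K_i$, called \textbf{pins}. Take the set of atoms to be
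\[
\A=P\setminus\{s_i,t_i\mid i\geq1\}.
\]
Fix a countable $B\subseteq\A$ that is dense in $P$. Put
\[
B_0=B\cap K_0\qquad\text{and}\qquad D=\{x\in X\mid\supp(x)\subseteq B\}.
\]
A \textbf{request} is a pair $(a,u)\in B_0\times D$ with $a\fresh u$.
\end{defn}

By Lemma~\ref{l.supp}(1), $D$ is countable. List the requests as $(a_i,u_i)_{i\geq1}$ so that
\begin{itemize}
\item every request occurs infinitely often, and
\item $\supp(u_i)\subseteq P_{i-1}$.
\end{itemize}
The second condition can be met by inserting requests of the form $(a,\mathbf I)$ to delay the others.

\begin{defn}
\label{d.pins}
Define $e:P\to X$ by
\[
e(b)=b\quad(b\in\A),\qquad e(s_i)=a_i,\qquad e(t_i)=u_i.
\]
For a closed term $M$ and $m\geq0$, define the \textbf{chart} $\chi_{M,m}:P^m\to X$ by
\[
\chi_{M,m}(p_1,\dots,p_m)=M\,e(p_1)\cdots e(p_m).
\]
\end{defn}

So $K_i$ is a continuum of atoms, fastened at one pin to $a_i$ and at the other to $u_i$. Note that $e$ is itself the chart $\chi_{\mathbf I,1}$.

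\begin{defn}
\label{d.levels}
Enumerate the closed terms as $M_0,M_1,\dots$. Define the $n$th \textbf{level} by
\[
X_n=\bigcup_{j,m\leq n}\chi_{M_j,m}(P_n^m).
\]
\end{defn}

The levels increase, and by Lemma~\ref{l.supp}(1) their union is $X$. Since $P_n$ contains finitely many pins, the size of $\supp(x)$ is bounded as $x$ ranges over $X_n$.

\begin{defn}
\label{d.collapse}
For $i\geq1$, let $\sigma_i$ be the substitution that sends $a_i$ and every atom of $K_i$ to $u_i$, and fixes the other atoms. Let $\sigma_0$ be the identity. For $i\geq0$ put
\[
\theta_i=\{(x,y)\in X\times X\mid x\sigma_i=y\sigma_i\}.
\]
\end{defn}

Suppose $i\geq1$. The support of $u_i$ avoids $K_i\cup\{a_i\}$. Therefore $e(p)\sigma_i=u_i$ for every $p\in K_i$, including the pins. Moreover, the support of every $x\sigma_i$ avoids $K_i\cup\{a_i\}$, and $\sigma_i$ fixes every element whose support avoids this set.

\subsection{Limits are substitutions}

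Equations are preserved by substitution. The next lemma turns this into a closedness property, and it is the reason that our topologies will be Hausdorff for every $T$.

\begin{lemm}
\label{l.closed}
For $i\geq0$ and charts $\chi:P^m\to X$ and $\chi':P^{m'}\to X$, the set
\[
\{(\vec p,\vec q)\mid \chi(\vec p)\sigma_i=\chi'(\vec q)\sigma_i\}
\]
is closed in $P^{m+m'}$.
\end{lemm}
\begin{proof}
Write $\ell(p)=e(p)\sigma_i$. On each $K_j$, either $\ell$ is constant or $\ell(p)=p$ for all but finitely many $p$. After adding dummy arguments, it suffices to show for closed $M$ and $N$ that the solutions $\vec p\in P^n$ of
\begin{equation}
\label{e.closed}
M\,\ell(p_1)\cdots\ell(p_n)=N\,\ell(p_1)\cdots\ell(p_n)
\end{equation}
form a closed set.

Let a sequence of solutions $\vec p^{\,k}$ converge to $\vec p$. Passing to a subsequence, we may assume that
\begin{itemize}
\item each coordinate sequence $(p_r^k)_k$ lies in the same $K_j$ as its limit $p_r$, and is constant or injective; and
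\item any two coordinate sequences agree for all $k$ or for no $k$.
\end{itemize}
Call $r$ \emph{still} if $\ell(p_r^k)=\ell(p_r)$ for all $k$, and \emph{moving} otherwise. If $r$ is moving, then $(p^k_r)_k$ is injective and lies in a $K_j$ on which $\ell$ is not constant. So we can fix $k$ so large that, for every moving $r$, we have $\ell(p^k_r)=p^k_r$ and this atom is fresh for $\ell(p_{r'})$ for all still $r'$.

Let $\zeta$ send $p^k_r$ to $\ell(p_r)$ for each moving $r$, and fix the other atoms. This is well defined because $p^k_r=p^k_{r'}$ implies $p_r=p_{r'}$. Then $\ell(p_r^k)\zeta=\ell(p_r)$ for every $r$. Applying $\zeta$ to \eqref{e.closed} at $\vec p^{\,k}$ gives \eqref{e.closed} at $\vec p$.
\end{proof}

\subsection{Admissible topologies}

\begin{defn}
\label{d.admissible}
Call a topology on $X$ \textbf{admissible} when:
\begin{itemize}
\item[(A1)] every chart is continuous;
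\item[(A2)] $\theta_i$ is closed in $X\times X$ for every $i\geq0$;
\item[(A3)] application $X\times X\to X$ is continuous.
\end{itemize}
\end{defn}

\begin{lemm}
\label{l.basic}
In an admissible topology, $X$ is Hausdorff, $K_0$ is a subspace, each $X_n$ is compact, $E$ is closed, and $D$ is dense.
\end{lemm}
\begin{proof}
$\theta_0$ is the diagonal, so $X$ is Hausdorff. The claims about $K_0$ and $X_n$ then follow from (A1), and the claim about $E$ from (A3). Finally, the images of the charts cover $X$, and $\chi_{M,m}$ maps the dense subset $B^m$ of $P^m$ into $D$.
\end{proof}

\section{Continuous functions are substitutions}
\label{s.rigid}

Throughout this section, $X$ carries an admissible topology.

\subsection{Maps out of one continuum}

Once $\sigma_i$ has been applied, the atoms that remain belong to continua into which $K_i$ cannot be mapped. We do not assume that $x\mapsto x\sigma_i$ is continuous, so we use this observation on one compact piece at a time.

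\begin{lemm}
\label{l.boxes}
Suppose $i\geq1$. Then $\{x\sigma_i\mid x\in X\}$ is a countable union of compact sets $Q$ such that $\sigma_i$ fixes $Q$ pointwise, and every continuous map from a subcontinuum of $K_i$ to $Q$ is constant.
\end{lemm}
\begin{proof}
The set $U=\A\setminus(K_i\cup\{a_i\})$ is open in $P$, so it is locally compact and second countable. Fix a countable family $\mathcal N$ of compact subsets of $U$, each inside a single $K_j$, which includes a neighbourhood base at every point of $U$.

Consider the sets
\[
Q=\chi_{M,n}(N_1\times\dots\times N_n),
\]
where $N_1,\dots,N_n\in\mathcal N$ are pairwise disjoint and $M$ is a closed term such that $\supp(Mc_1\cdots c_n)=\{c_1,\dots,c_n\}$ for all distinct atoms $c_1,\dots,c_n$. There are countably many such sets. By parts~1 and~4 of Lemma~\ref{l.supp}, their union consists exactly of the elements with support in $U$. These are the elements of the form $x\sigma_i$, and $\sigma_i$ fixes them.

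The chart is injective on $N_1\times\dots\times N_n$, because $c_r$ is the only point of $N_r$ in $\supp(Mc_1\cdots c_n)$. Hence $Q$ is homeomorphic to $N_1\times\dots\times N_n$. Each factor lies in some $K_j$ with $j\neq i$, so Corollary~\ref{c.cook} applies to each coordinate.
\end{proof}

\begin{lemm}
\label{l.rigid}
If $i\geq1$ and $g:K_i\to X$ is continuous, then $g(p)\sigma_i$ does not depend on $p$.
\end{lemm}
\begin{proof}
Write $h(p)=g(p)\sigma_i$. By (A2), the relation $h(p)=h(p')$ is closed in $K_i\times K_i$. Let $\gamma:K_i\to Y$ be the quotient by this relation. By Theorem~\ref{t.facts}(2), $Y$ is compact and metrizable. We must show that $Y$ is a point.

Let $Q$ be one of the sets of Lemma~\ref{l.boxes}, and put $A_Q=h^{-1}(Q)$. The set
\[
\{(p,q)\in K_i\times Q\mid (g(p),q)\in\theta_i\}
\]
is compact by (A2). Since $\sigma_i$ fixes $Q$ pointwise, this set is the graph of $h$ restricted to $A_Q$. So $A_Q$ is compact and $h:A_Q\to Q$ is continuous. Also $A_Q$ is a union of fibres of $\gamma$.

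The countably many closed sets $\gamma(A_Q)$ cover $Y$. By the Baire category theorem, one of them has an interior point $y$. Fix that $Q$.

Suppose $Y\neq\{y\}$. Choose a closed neighbourhood $N$ of $y$ with $N\subseteq\gamma(A_Q)$ and $N\neq Y$. Let $L$ be a component of $\gamma^{-1}(N)$ that contains a preimage of $y$. By Theorem~\ref{t.facts}(1), $L$ contains a boundary point of $\gamma^{-1}(N)$, and $\gamma$ sends such a point outside the interior of $N$. Thus $\gamma$, and hence $h$, is not constant on $L$.

But $L$ is a subcontinuum of $K_i$ contained in $A_Q$, so $h$ maps it continuously into $Q$. This contradicts Lemma~\ref{l.boxes}.
\end{proof}

\subsection{One fresh atom is enough}

\begin{prop}
\label{p.subst}
If $f:X\to X$ is continuous and $(a,u)$ is a request, then
\[
f(a)[a\sm u]=f(u)[a\sm u].
\]
\end{prop}
\begin{proof}
The request is listed infinitely often. So there is an $i$ with $(a_i,u_i)=(a,u)$ such that $K_i$ misses the supports of $f(a)$ and $f(u)$. Apply Lemma~\ref{l.rigid} to $f\circ e$ at the two pins of $K_i$. This gives $f(a)\sigma_i=f(u)\sigma_i$. On the supports of $f(a)$ and $f(u)$, the substitution $\sigma_i$ agrees with $[a\sm u]$.
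\end{proof}

An arbitrary function does not come with a finite support, so it is not yet clear that a single atom $a$ serves for all $u$. We deal with this next.

\begin{thrm}[Representation]
\label{t.rep}
For every continuous $f:X\to X$ there is a unique $m\in E$ such that $f(x)=mx$ for all $x\in X$.
\end{thrm}
\begin{proof}
Uniqueness is Lemma~\ref{l.fresh}.

For $a\in B_0$ put $m_a=\lambda a.f(a)\in E$. If $u\in D$ and $a$ is fresh for $u$ and $f(u)$, then Proposition~\ref{p.subst} gives $m_au=f(u)$. Thus
\begin{equation}
\label{e.most}
\text{for each }u\in D,\qquad m_au=f(u)\text{ for all but finitely many }a\in B_0.
\end{equation}

The closed sets $\{a\in K_0\mid f(a)\in X_n\}$ cover $K_0$. By the Baire category theorem one of them has nonempty interior. Since $K_0$ has no isolated points, that set contains an infinite $B_1\subseteq B_0$. Supports have bounded size on each level, so there is a $k$ such that $|\supp(m_a)|\leq k$ for all $a\in B_1$.

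Choose distinct $b_0,\dots,b_{2k}\in B$. By \eqref{e.most} there is an infinite $B_2\subseteq B_1$ such that $m_ab_r=f(b_r)$ for all $a\in B_2$ and all $r\leq2k$. Given $a,a'\in B_2$, some $b_r$ is fresh for both $m_a$ and $m_{a'}$, and so $m_a=m_{a'}$ by Lemma~\ref{l.fresh}. Call this common value $m$.

Since $B_2$ is infinite, \eqref{e.most} gives $mu=f(u)$ for every $u\in D$. Both sides are continuous in $u$, the set $D$ is dense, and $X$ is Hausdorff. Hence they agree on $X$.
\end{proof}

\section{The term model as a reflexive space}
\label{s.reflexive}

Two tasks remain. We must find an admissible topology, and we must make the $m$ of Theorem~\ref{t.rep} depend continuously on $f$.

\subsection{The direct limit topology}

Let $Z_n$ be the topological sum of one copy of $P_n^m$ for each pair $j,m\leq n$. It is compact and metrizable. The charts $\chi_{M_j,m}$ combine to a surjection $q_n:Z_n\to X_n$, whose kernel is closed by Lemma~\ref{l.closed} with $i=0$.

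Give $X_n$ the quotient topology, which is compact and metrizable by Theorem~\ref{t.facts}(2). The inclusion $X_n\to X_{n+1}$ is induced by $Z_n\subseteq Z_{n+1}$. It is therefore continuous, and so it is an embedding.

\begin{defn}
\label{d.tau}
Let $\tau$ be the direct limit topology on $X=\bigcup_nX_n$.
\end{defn}

\begin{prop}
\label{p.tau}
The topology $\tau$ is admissible.
\end{prop}
\begin{proof}
We use Theorem~\ref{t.facts}(3), by which $X\times X$ is the direct limit of the spaces $X_n\times X_n$.
\begin{itemize}
\item[(A1)] $P^m$ is the increasing union of the open sets $P_n^m$. For $n\geq j,m$, the restriction of $\chi_{M_j,m}$ to $P_n^m$ is a restriction of $q_n$.
\item[(A2)] By Lemma~\ref{l.closed}, $\theta_i\cap(X_n\times X_n)$ is the image of a compact set under $q_n\times q_n$. So it is closed.
\item[(A3)] The map $q_n\times q_n$ is a continuous surjection between compact Hausdorff spaces, and hence a quotient map. Its composite with application is, on each summand, a restriction of the chart of a closed term $\lambda\vec x\vec y.M\vec x\,(N\vec y)$. So application is continuous on $X_n\times X_n$.\qedhere
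\end{itemize}
\end{proof}

\subsection{Recovering a function from its graph on atoms}

In this subsection $X$ carries the topology $\tau$.

\begin{rmrk}
We cannot fix one atom $a$ and argue that $f\mapsto\lambda a.f(a)$ is continuous. Even $x\mapsto\lambda a.x$ is discontinuous: as other atoms $b$ approach $a$, the elements $\lambda a.b$ approach $\lambda z.a$, which differs from $\lambda a.a$. Instead we use all the atoms of $K_0$ together. This set is compact, and it contains a fresh atom for every element.
\end{rmrk}

\begin{nttn}
For $y\in E$, for $n\geq0$, and for open $W\subseteq K_0\times X$, write
\begin{align*}
\Gamma(y)&=\{(a,ya)\mid a\in K_0\},\\
E_n&=\{y\in E\mid\Gamma(y)\subseteq K_0\times X_n\},\\
[W]&=\{y\in E\mid\Gamma(y)\subseteq W\}.
\end{align*}
\end{nttn}

By (A3) and compactness of $K_0$, each $\Gamma(y)$ is compact and each $[W]$ is open in $E$.

\begin{lemm}
\label{l.proper}
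The sets $E_n$ are compact, and their union is $E$.
\end{lemm}
\begin{proof}
If $y=Mb_1\cdots b_m$ with $M$ closed, then $ya=\chi_{M,m+1}(b_1,\dots,b_m,a)$. So each $y\in E$ lies in some $E_n$.

Each $E_n$ is closed, so it suffices to show that it lies in a single level. Take $y\in E_n$. Choose $a\in K_0$ fresh for $y$ and for $e(p)$ for each of the finitely many pins $p\in P_n$. Since $ya\in X_n$, we can write
\[
ya=M_j\,e(p_1)\cdots e(p_m)\qquad\text{with }j,m\leq n\text{ and }p_1,\dots,p_m\in P_n.
\]
If $p_r\neq a$ then $a\fresh e(p_r)$. Put $M'=\lambda x_1\cdots x_mz.M_jw_1\cdots w_m$, where $w_r$ is $z$ if $p_r=a$ and is $x_r$ otherwise. By Lemma~\ref{l.fresh},
\[
y=\lambda a.ya=M'\,e(p_1)\cdots e(p_m).
\]
For fixed $n$ only finitely many closed terms $M'$ arise in this way. The result follows.
\end{proof}

\begin{prop}
\label{p.base}
Suppose $V\subseteq X$ is open and $x\in V\cap E$. Then $x\in[W]\subseteq V$ for some open $W\subseteq K_0\times X$.
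\end{prop}
\begin{proof}
Choose $k$ with $x\in E_k$. Define an increasing sequence of compact sets by
\[
L_{-1}=\Gamma(x)\qquad\text{and}\qquad L_n=K_0\times X_{k+n}\quad(n\geq0).
\]
We construct open sets $O_0,O_1,\dots\subseteq K_0\times X$ such that:
\begin{enumerate}
\item the closure $\overline{O_n}$ misses $L_{n-1}$;
\item if $y\in E_{k+n}\setminus V$ then $\Gamma(y)$ meets $O_0\cup\dots\cup O_n$.
\end{enumerate}
Suppose $O_0,\dots,O_{n-1}$ have been chosen. Let $R$ be the set of $y\in E_{k+n}\setminus V$ such that $\Gamma(y)$ misses all of them. It is closed in $E_{k+n}$, so it is compact by Lemma~\ref{l.proper}.

If $y\in R$ then $\Gamma(y)\not\subseteq L_{n-1}$. For $n\geq1$ this is condition~2 at stage $n-1$. For $n=0$ it holds because $\Gamma(y)\subseteq\Gamma(x)$ would give $y=x\in V$, by Lemma~\ref{l.fresh}.

So for each $y\in R$ choose $a_y\in K_0$ with $(a_y,ya_y)\notin L_{n-1}$. The space $K_0\times X$ is regular, so this point has an open neighbourhood $U_y$ whose closure misses $L_{n-1}$. The open sets $\{y'\mid(a_y,y'a_y)\in U_y\}$ cover $R$. Take a finite subcover, and let $O_n$ be the union of the corresponding sets $U_y$. Both conditions now hold at stage $n$.

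Let $W$ be the complement of $\bigcup_n\overline{O_n}$. By condition~1, each $L_m$ meets only finitely many $\overline{O_n}$. Since $K_0\times X$ is the direct limit of the $L_m$, the set $W$ is open. Condition~1 also gives $\Gamma(x)\subseteq W$. Condition~2 and Lemma~\ref{l.proper} give $[W]\subseteq V$.
\end{proof}

\subsection{The metrizable topology}

We now discard open sets until a countable base remains, keeping those that witness the properties proved above.

\begin{defn}
Call an admissible topology \textbf{graph-determined} when it has a subbase of sets $V$ for which $V\cap E$ is a union of sets $[W]$, with each $W$ open in $K_0\times X$ for that same topology on $X$.
\end{defn}

By Propositions~\ref{p.tau} and~\ref{p.base}, $\tau$ is graph-determined.

\begin{prop}
\label{p.rho}
There is a graph-determined admissible topology $\rho\subseteq\tau$ such that $(X,\rho)$ embeds in the Hilbert cube.
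\end{prop}
\begin{proof}
With the topology $\tau$, each of $X$, $X\times X$ and $K_0\times X$ is a countable union of compact metrizable subspaces. So all their subspaces are Lindel\"of.

For a set $\Phi$ of $\tau$-continuous maps $X\to[0,1]$, let $\tau_\Phi\subseteq\tau$ be the coarsest topology making them continuous. Say that $\Phi$ \emph{keeps} an open subset of $X\times X$ or of $K_0\times X$ if that subset remains open when $\tau$ is replaced by $\tau_\Phi$.

Every such open set is kept by a countable $\Phi$. Indeed, $\tau$ is completely regular, so the set is a union of open rectangles whose sides in $X$ have the form $\{x\mid\varphi(x)>0\}$. By the Lindel\"of property, countably many rectangles suffice.

Define countable sets $\Phi_0\subseteq\Phi_1\subseteq\cdots$ as follows. Let $\Phi_0$ keep the complement of every $\theta_i$. Given $\Phi_k$, choose a countable base $\mathcal V_k$ for $\tau_{\Phi_k}$. For each $V\in\mathcal V_k$, use Proposition~\ref{p.base} and the Lindel\"of property to write $V\cap E$ as a countable union of sets $[W_{V,l}]$. Let $\Phi_{k+1}\supseteq\Phi_k$ keep all the sets
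\[
W_{V,l}\qquad\text{and}\qquad\{(x,y)\mid xy\in V\}\qquad(V\in\mathcal V_k).
\]

Put $\Phi=\bigcup_k\Phi_k$ and $\rho=\tau_\Phi$. Then $\bigcup_k\mathcal V_k$ is a subbase for $\rho$. Condition (A1) holds because $\rho\subseteq\tau$, and (A2) holds by the choice of $\Phi_0$. The choice of the $\Phi_{k+1}$ gives (A3) and makes $\rho$ graph-determined.

Finally, $\rho$ is Hausdorff by Lemma~\ref{l.basic}. So $\Phi$ separates points and embeds $(X,\rho)$ in $[0,1]^\Phi$.
\end{proof}

\subsection{Reflexivity and completeness}

\begin{thrm}
\label{t.main}
Let $T$ be any consistent $\lambda$-theory. Then $(X,\tau)$ and $(X,\rho)$ are infinite reflexive Hausdorff $k$-spaces whose theory is exactly $T$. The space $(X,\rho)$ is separable, metrizable and $\sigma$-compact.

If $T$ is extensional then, for either topology, $F:X\to C(X,X)$ is a homeomorphism.
\end{thrm}
\begin{proof}
Give $X$ either topology. Both are admissible and graph-determined. They make $X$ a Hausdorff $k$-space, by Theorem~\ref{t.facts}(3) and Proposition~\ref{p.rho} respectively. In both, $X$ contains $K_0$ and is the union of the compact sets $X_n$.

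Define $F(x)(y)=xy$. This is continuous, as the transpose of application. Define $G(f)\in E$ to be the element given by Theorem~\ref{t.rep}. Then $F\circ G=\mathrm{id}$.

To see that $G$ is continuous, take a subbasic open $V$ with $V\cap E=\bigcup_l[W_l]$. Since $G(f)a=f(a)$,
\[
G^{-1}(V)=\bigcup_l\{f\mid(a,f(a))\in W_l\text{ for all }a\in K_0\}.
\]
This is open by Lemma~\ref{l.graphopen}. Evaluation is $(f,x)\mapsto G(f)x$, so it is continuous too. Thus $X$ is reflexive. If $T$ is extensional then $E=X$, and so $G\circ F=\mathrm{id}$.

Interpret each constant by itself. A valuation in $X$ is a substitution, and we claim that
\[
\sem N_\varsigma=N\varsigma
\]
for every term $N$. This is an induction on $N$, in which only abstraction needs comment. By the inductive hypothesis, $x\mapsto\sem N_{\varsigma[a:=x]}$ is the function $x\mapsto((\lambda a.N)\varsigma)\,x$. Since $(\lambda a.N)\varsigma\in E$, this element is the value of $G$ on that function.

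It follows that every equation of $T$ holds. Conversely, under the identity valuation each term denotes its own class modulo $T$, so no other equation holds.
\end{proof}

By Remark~\ref{r.kspace}, this answers the existence question for reflexive objects in Hausdorff $k$-spaces.

\begin{corr}[Completeness]
\label{c.complete}
Let $\Sigma$ be a set of equations between closed terms. An equation is derivable from $\Sigma$ in the $\lambda\beta$-calculus if and only if it holds in every reflexive separable metrizable space that satisfies $\Sigma$.
\end{corr}
\begin{proof}
Soundness is standard \cite[Chapter~5]{Barendregt}. If an equation is not derivable, then the theory generated by $\Sigma$ is consistent, and we apply Theorem~\ref{t.main} to it.
\end{proof}

\begin{corr}
There is an infinite separable metrizable space $X$ with $X\cong X\times X\cong C(X,X)$.
\end{corr}
\begin{proof}
Let $T$ be $\lambda\beta\eta$ with constants for surjective pairing, which is consistent \cite{Stovring}. By (A3), pairing and the two projections are continuous, so they give $X\cong X\times X$.
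\end{proof}

\section{A countable model}
\label{s.countable}

We turn to the question of Barendregt and van Mill. The aim is again the equation of Proposition~\ref{p.subst}, but ultrafilters now do the work of continua.

In this section there are no constants, and $T$ is the consistent $\lambda$-theory that equates terms with the same B\"ohm tree \cite[Chapters~10 and~16]{Barendregt}. We keep the notation of Section~\ref{s.background}, and choose the atoms afresh.

\subsection{Replacing atoms in B\"ohm trees}

We take the label of a node to be either $\bot$ or a record of the number of abstractions, the head variable, and the number of children. Bound variables are written as de Bruijn indices. A \textbf{path} is a finite sequence of positions descending from the root, together with their labels.

\begin{defn}
A \textbf{step at} an atom $b$ is a pair $mb\rightsquigarrow mv$ with $m,v\in X$. We do not require $b\fresh m$.
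\end{defn}

\begin{lemm}
\label{l.bohm}
\leavevmode
\begin{enumerate}
\item A path in the tree of $mb$ that does not mention $b$ is also a path in the tree of $mv$.
\item If $b\fresh mb$ then $mv=mb$ for every $v$.
\item If $y\neq x$, there is an atom $\beta(y,x)$ such that no sequence of steps at atoms outside $\supp(x)\cup\{\beta(y,x)\}$ leads from $y$ to $x$.
\item If $x,y\in E$ satisfy $xb=yb$ and $xb'=yb'$ for two distinct atoms $b$ and $b'$, then $x=y$.
\end{enumerate}
\end{lemm}
\begin{proof}
\leavevmode
\begin{enumerate}
\item Choose a fresh atom $z$. The tree of $mb$ is that of $mz$ with $z$ relabelled as $b$. So the path occurs in the tree of $mz$ and does not mention $z$. Substituting $v$ for $z$ preserves unsolvability, and preserves the shape of a head normal form whose head is not $z$. By induction on its length, the path survives.
\item The tree of $mb$ does not mention $b$, so all its paths occur in the tree of $mv$. Labels record the number of children, so the trees are equal.
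\item Take a shortest position at which the two trees have different labels, and consider the path to it in the tree of $y$. All its labels but the last occur in the tree of $x$. So it mentions at most one atom outside $\supp(x)$. Let $\beta(y,x)$ be that atom, or any atom if there is none. By part~1 the path survives the steps in question, but it is not a path of $x$.
\item Choose $z\neq b,b'$ fresh for $x$ and $y$. The trees of $xz$ and $yz$ become equal when $z$ is relabelled as $b$. So at any node where they differ, one has head $z$ and the other has head $b$. The same holds with $b'$ in place of $b$, so there is no such node. Now use Lemma~\ref{l.fresh}.\qedhere
\end{enumerate}
\end{proof}

\subsection{Rows of atoms}

\begin{defn}
Let $\A$ be a disjoint union of countably infinite sets $\A_0,\A_1,\dots$. For $i\geq1$, partition $\A_i$ into single atoms $c_{i,n}$ and infinite sets $R_{i,n,\epsilon}$, called \textbf{rows}, where $n\in\mathbb N$ and $\epsilon\in\{0,1\}$.
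\end{defn}

Now $X$ is countable. List the pairs $(a,u)\in\A_0\times X$ with $a\fresh u$ as $(a_i,u_i)_{i\geq1}$, each infinitely often, with $\supp(u_i)\subseteq\A_0\cup\dots\cup\A_{i-1}$. Put $v_{i,0}=a_i$ and $v_{i,1}=u_i$. Let $\sigma_i$ send $a_i$ and every atom of $\A_i$ to $u_i$, and fix the other atoms.

The next lemma replaces Corollary~\ref{c.cook}. Its proof is Kunen's construction of incomparable ultrafilters \cite{Kunen}, run on all the rows at once.

\begin{lemm}
\label{l.ultra}
There are non-principal ultrafilters $\mathcal U_R$, one on each row $R$, with the following property. For every row $R$ and every function $g:R\to\A$ there is a $Z\in\mathcal U_R$ such that $g(Z)\cap R'\notin\mathcal U_{R'}$ for all rows $R'\neq R$.
\end{lemm}
\begin{proof}
Write $\mathfrak c=2^{\aleph_0}$. Given sets $A_\xi\subseteq\A$ for $\xi<\mathfrak c$, a \emph{cell over} $J\subseteq\mathfrak c$ is a finite intersection of sets $A_\xi$ or $\A\setminus A_\xi$, with distinct indices $\xi\in J$. Each row carries an independent family of size $\mathfrak c$. Taking unions across the rows, we obtain sets $A_\xi$ such that every cell meets every row in an infinite set.

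We build increasing filters $\mathcal F_R$ on the rows and a decreasing set $J$, maintaining that \emph{every member of every $\mathcal F_R$ meets every cell over $J$}. Start with the cofinite filters and $J=\mathfrak c$. Treat the pairs $(R,g)$ in a sequence of length $\mathfrak c$. At limit stages take unions of the filters and the intersection of the sets $J$. Each stage removes finitely many indices, so $J$ is nonempty at every stage.

To treat $(R,g)$, choose $\xi\in J$.
\begin{itemize}
\item Suppose $g^{-1}(A_\xi)$ meets $Y\cap H$ for every $Y\in\mathcal F_R$ and every cell $H$ over $J\setminus\{\xi\}$. Add $Z=g^{-1}(A_\xi)$ to $\mathcal F_R$, add $R'\setminus A_\xi$ to each other $\mathcal F_{R'}$, and remove $\xi$ from $J$.
\item Otherwise $g^{-1}(A_\xi)$ misses some such $Y\cap H$. Add $Z=Y\cap H$ to $\mathcal F_R$, add $R'\cap A_\xi$ to each other $\mathcal F_{R'}$, and remove $\xi$ and the indices of $H$ from $J$.
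\end{itemize}
In either case the invariant is preserved, and $g(Z)$ misses a member of $\mathcal F_{R'}$ for every $R'\neq R$. At the end, extend each filter to an ultrafilter.
\end{proof}

\begin{defn}
A \textbf{gauge} $S$ chooses a set $S_R\in\mathcal U_R$ for each row $R$, and a number $S(i)$ for each $i\geq1$. For $R=R_{i,n,\epsilon}$, $b\in S_R$ and $m\in X$, the \textbf{$S$-steps} are
\[
mb\rightsquigarrow mc_{i,n}\qquad\text{and, if }n\geq S(i),\qquad mb\rightsquigarrow mv_{i,\epsilon}.
\]
Write $\down Sx$ for the set of $y$ from which $x$ can be reached by zero or more $S$-steps.
\end{defn}

If $y\in\down Sx$ then $\down Sy\subseteq\down Sx$. Any two gauges have a common refinement, obtained by intersecting the sets and taking the larger numbers. So the sets $\down Sx$ are a base for a topology on $X$, and for fixed $x$ they are a neighbourhood base at $x$. We give $X$ this topology.

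\begin{prop}
\label{p.count.top}
Application is continuous, and $X$ is Hausdorff.
\end{prop}
\begin{proof}
If $mb\rightsquigarrow mw$ is an $S$-step, then so are $(mb)y\rightsquigarrow(mw)y$ and $y(mb)\rightsquigarrow y(mw)$: replace $m$ by $\lambda z.mzy$ or by $\lambda z.y(mz)$. Hence application maps $\down Sx\times\down Sy$ into $\down S(xy)$.

Now suppose $x\neq x'$, and put $A=\supp(x)\cup\supp(x')$. Choose $S$ so that every $S_R$ misses $A$, and $S(i)>n$ whenever $c_{i,n}\in A$. Define a substitution $\zeta$ by recursion on $i$. For $b\in S_R$ with $R=R_{i,n,\epsilon}$, put
\[
\zeta(b)=\begin{cases}c_{i,n}&\text{if }n<S(i),\\ v_{i,\epsilon}\zeta&\text{if }n\geq S(i),\end{cases}
\]
and let $\zeta$ fix every other atom. The recursion is legitimate because $v_{i,\epsilon}$ has support in $\A_0\cup\dots\cup\A_{i-1}$.

We claim that $y\zeta=x$ for all $y\in\down Sx$, by induction on the number of steps. Certainly $x\zeta=x$. Suppose $mb\rightsquigarrow mw$ is an $S$-step and $(mw)\zeta=x$. If $b\zeta=w\zeta$ we are done. Otherwise $w=c_{i,n}$ with $n\geq S(i)$. Then $c_{i,n}\fresh x$ and $(m\zeta)c_{i,n}=x$, so $(m\zeta)(b\zeta)=x$ by Lemma~\ref{l.bohm}(2).

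Likewise $y\zeta=x'$ for all $y\in\down Sx'$. So the two neighbourhoods are disjoint.
\end{proof}

\subsection{Representation in the countable model}

\begin{lemm}
\label{l.count.rigid}
If $f:X\to X$ is continuous and $i\geq1$, then $f(a_i)\sigma_i=f(u_i)\sigma_i$.
\end{lemm}
\begin{proof}
Write $h(x)=f(x)\sigma_i$. Applying $\sigma_i$ turns an $S$-step at an atom of $\A_i$ into an equality, and turns any other $S$-step into a step at the same atom. So Lemma~\ref{l.bohm}(3) gives:
\begin{itemize}
\item[$(*)$] Suppose $h(y)\neq h(x)$, and $S_{R'}$ misses $\supp(h(x))\cup\{\beta(h(y),h(x))\}$ for every row $R'$ outside $\A_i$. Then $f(y)\notin\down Sf(x)$.
\end{itemize}

\emph{First we show that, for $R=R_{i,n,\epsilon}$ and $c=c_{i,n}$, the set $\{b\in R\mid h(b)=h(c)\}$ belongs to $\mathcal U_R$.}

Suppose not. Apply Lemma~\ref{l.ultra} to a function $g$ with $g(b)=\beta(h(b),h(c))$ whenever $h(b)\neq h(c)$. We obtain a $Z\in\mathcal U_R$, which we may shrink so that $h(b)\neq h(c)$ on $Z$. Choose a gauge $S$ such that $S_{R'}$ misses $g(Z)\cup\supp(h(c))$ for all $R'\neq R$. By $(*)$, $f(Z)$ misses $\down Sf(c)$. But each neighbourhood $\down{S'}c$ contains $S'_R$, and so meets $Z$. This contradicts continuity at $c$.

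\emph{Next we show that, for $v=v_{i,\epsilon}$, we have $h(c_{i,n})=h(v)$ for all but finitely many $n$.}

Suppose this fails on an infinite set $I$. For $n\in I$ put $\beta_n=\beta(h(c_{i,n}),h(v))$. We may assume that $\{\beta_n\mid n\in I\}\cap R'\notin\mathcal U_{R'}$ for every row $R'$. This is already so if each row contains only finitely many of the atoms $\beta_n$. If some row $R'$ contains infinitely many, split those into two infinite sets, choose the one not in $\mathcal U_{R'}$, and keep only the corresponding indices $n$.

Choose a gauge $S$ such that every $S_{R'}$ misses $\{\beta_n\mid n\in I\}\cup\supp(h(v))$. By continuity there is an $S'$ with $f(\down{S'}v)\subseteq\down Sf(v)$. Take $n\in I$ with $n\geq S'(i)$, and put $R=R_{i,n,\epsilon}$. By the first part there is a $b\in S'_R$ with $h(b)=h(c_{i,n})$. Then $b\in\down{S'}v$, while $f(b)\notin\down Sf(v)$ by $(*)$. This is a contradiction.

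Hence $h(a_i)=h(c_{i,n})=h(u_i)$ for all large $n$.
\end{proof}

\begin{thrm}
\label{t.countable}
$X$ is a countably infinite Hausdorff topological combinatory algebra. That is, for $n\geq1$ and $f:X^n\to X$ the following are equivalent:
\begin{enumerate}
\item $f$ is continuous for the product topology;
\item $f$ is representable, meaning that $f(x_1,\dots,x_n)=mx_1\cdots x_n$ for some fixed $m\in X$;
\item $f$ is algebraic, meaning that it is built by application from its arguments and elements of $X$.
\end{enumerate}
\end{thrm}
\begin{proof}
Clearly 2 implies 3, and 3 implies 1 by Proposition~\ref{p.count.top}.

Suppose $f$ is continuous and $n=1$. Let $a\in\A_0$ be fresh for $u$ and $f(u)$. Choose $i$ with $(a_i,u_i)=(a,u)$ such that $\A_i$ misses the supports of $f(a)$ and $f(u)$. Then Lemma~\ref{l.count.rigid} gives $f(a)[a\sm u]=f(u)$.

So, writing $m_a=\lambda a.f(a)$, for each $u\in X$ we have $m_au=f(u)$ for all but finitely many $a\in\A_0$. Apply this with $u$ equal to each of two distinct atoms. By Lemma~\ref{l.bohm}(4), $m_a$ takes a single value $m$ for all but finitely many $a$. Hence $f(u)=mu$ for every $u$.

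For general $n$, use $\lambda$-definable tupling and projections $\pi_1,\dots,\pi_n$. The map $z\mapsto f(\pi_1z,\dots,\pi_nz)$ is continuous, so it is represented by some $m$. Then $\lambda x_1\cdots x_n.m\langle x_1,\dots,x_n\rangle$ represents $f$.
\end{proof}

\section{Conclusions}

\subsection{Symmetric algebra, rigid topology}

The proofs use atoms in two ways. Algebraically they are interchangeable, as in \cite{Gabbay}: an equation that holds at a fresh atom holds at every instance. This gives Hausdorff separation (Lemma~\ref{l.closed}), and lets us read a function off one value (Lemmas~\ref{l.fresh} and~\ref{l.proper}).

Topologically, the continua of atoms cannot be exchanged at all. This removes every continuous function that the algebra does not already supply. Both uses depend on variables being elements of the denotation.

\subsection{Related work}

\subsubsection{Non-existence and incompleteness}

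Theorem~\ref{t.main} complements \cite{HM,Rice}: a non-trivial reflexive Hausdorff $k$-space cannot be countably compact, but it can be $\sigma$-compact and metrizable. Rice's theorem on paths explains why arcs could not replace the continua $K_i$.

Honsell and Ronchi Della Rocca found a $\lambda$-theory that is not the theory of any reflexive cpo \cite{HR}. Salibra extended incompleteness to all partially ordered models with a least element, and to topological models with a strong connectedness property \cite{Salibra}. Metrizable spaces with more than one point lack that property, so there is no conflict with Corollary~\ref{c.complete}.

\subsubsection{Nominal and categorical precedents}

Gabbay and Gabbay give an absolute topological semantics for the $\lambda$-calculus and prove it complete \cite{GG}. Their terms denote open sets of a nominal spectral space. Ours denote points of an ordinary space, all of whose continuous self-maps are represented.

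Scott showed that every $\lambda$-theory comes from a reflexive object in some cartesian closed category \cite{Scott80}. Awodey obtained deductive and functional completeness for typed theories using sheaves over a space \cite{Awodey}. That a function space can be computed by adjoining a fresh variable is familiar from presheaf models of syntax \cite{FPT,Hofmann}. In those constructions the category is built to suit the syntax. Here it is fixed in advance.

\subsubsection{Rigid spaces and free algebras}

Gluing in rigid continua to control continuous maps is a method of de Groot \cite{deGroot}, which Trnkov\'a developed using Cook's continuum \cite{Trnkova72}. The closest precedent we know for Theorem~\ref{t.rep} is her realisation of the clones of absolutely free algebras with sufficiently many constants as clones of metrizable spaces \cite{Trnkova94}; see also \cite{ST}. We need in addition to handle arbitrary $\lambda$-theories, and to identify the topology of the function space as well as its points.

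Separating points of a free topological algebra by substituting for generators goes back to \'Swierczkowski \cite{Sw}. Passing from preservation of congruences to polynomiality is the theme of affine completeness \cite{KP}. For ultrafilter constructions of rigid spaces, see Kannan and Rajagopalan \cite{KR}. Lemma~\ref{l.bohm}(3) is an elementary form of Berry's sequentiality \cite[Section~14.4]{Barendregt}.

\subsection{Future work}

\begin{enumerate}
\item \emph{Complete metrics.} We do not know whether a reflexive space with more than one point can be Polish, or locally compact and Hausdorff. Completing $(X,\rho)$ adds points with no finite support, to which Lemma~\ref{l.boxes} does not apply.
\item \emph{Other countable models.} Section~\ref{s.countable} depends on B\"ohm trees. We do not know which other theories have countable topological combinatory algebras, and we have not shown that our countable model is reflexive in the sense of Definition~\ref{d.reflexive}.
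\end{enumerate}

\subsection{Summary}

The equation $X\cong C(X,X)$ has non-trivial separable metrizable solutions, and reflexive separable metrizable spaces realise every consistent $\lambda$-theory. Countable Hausdorff topological combinatory algebras also exist. In both constructions, continuity forces a function to act by substituting into its value at a fresh atom.

\begin{thebibliography}{99}
\bibitem{Awodey} S. Awodey. Topological representation of the $\lambda$-calculus. \emph{Math. Structures Comput. Sci.} 10 (2000).
\bibitem{Barendregt} H. P. Barendregt. \emph{The Lambda Calculus: Its Syntax and Semantics}. Revised edition, North-Holland, 1984.
\bibitem{BvM} H. Barendregt and J. van Mill. Are there countable topological combinatory algebras? \emph{Indag. Math. (Proceedings A)} 89(3) (1986).
\bibitem{Cook} H. Cook. Continua which admit only the identity mapping onto non-degenerate subcontinua. \emph{Fund. Math.} 60 (1967), 241--249.
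\bibitem{Engelking} R. Engelking. \emph{General Topology}. Revised edition, Heldermann, 1989.
\bibitem{FPT} M. Fiore, G. Plotkin and D. Turi. Abstract syntax and variable binding. \emph{LICS} 1999.
\bibitem{FT} S. P. Franklin and B. V. Smith Thomas. A survey of $k_\omega$-spaces. \emph{Topology Proc.} 2 (1977).
\bibitem{Gabbay} M. J. Gabbay. Semantics out of context: nominal absolute denotations for first-order logic and computation. \emph{J. ACM} 63(3) (2016). Preprint, arXiv, 2013.
\bibitem{GG} M. J. Gabbay and M. J. Gabbay. Representation and duality of the untyped $\lambda$-calculus in nominal lattice and topological semantics, with a proof of topological completeness. \emph{Ann. Pure Appl. Logic} 168 (2017). arXiv:1305.5968.
\bibitem{GP} M. J. Gabbay and A. M. Pitts. A new approach to abstract syntax with variable binding. \emph{Formal Aspects Comput.} 13 (2002).
\bibitem{deGroot} J. de Groot. Groups represented by homeomorphism groups I. \emph{Math. Ann.} 138 (1959), 80--102.
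\bibitem{HM} K. H. Hofmann and M. W. Mislove. All compact Hausdorff lambda models are degenerate. \emph{Fund. Inform.} 22 (1995).
\bibitem{Hofmann} M. Hofmann. Semantical analysis of higher-order abstract syntax. \emph{LICS} 1999.
\bibitem{HR} F. Honsell and S. Ronchi Della Rocca. An approximation theorem for topological lambda models and the topological incompleteness of lambda calculus. \emph{J. Comput. System Sci.} 45 (1992).
\bibitem{KP} K. Kaarli and A. F. Pixley. \emph{Polynomial Completeness in Algebraic Systems}. Chapman \& Hall/CRC, 2001.
\bibitem{KR} V. Kannan and M. Rajagopalan. Constructions and applications of rigid spaces I. \emph{Adv. Math.} 29 (1978).
\bibitem{Kunen} K. Kunen. Ultrafilters and independent sets. \emph{Trans. Amer. Math. Soc.} 172 (1972).
\bibitem{Rice} M. D. Rice. Reflexive objects in topological categories. \emph{Math. Structures Comput. Sci.} 6 (1996).
\bibitem{Salibra} A. Salibra. Topological incompleteness and order incompleteness of the lambda calculus. \emph{ACM Trans. Comput. Log.} 4 (2003).
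\bibitem{Scott72} D. S. Scott. Continuous lattices. In \emph{Toposes, Algebraic Geometry and Logic}, Lecture Notes in Math. 274, Springer, 1972.
\bibitem{Scott80} D. S. Scott. Relating theories of the $\lambda$-calculus. In \emph{To H. B. Curry: Essays on Combinatory Logic, Lambda Calculus and Formalism}, Academic Press, 1980.
\bibitem{ST} J. Sichler and V. Trnkov\'a. Clones in topology and algebra. \emph{Acta Math. Univ. Comenianae} 66 (1997), 243--260.
\bibitem{Steenrod} N. E. Steenrod. A convenient category of topological spaces. \emph{Michigan Math. J.} 14 (1967).
\bibitem{Stovring} K. St{\o}vring. Extending the extensional lambda calculus with surjective pairing is conservative. \emph{Log. Methods Comput. Sci.} 2 (2006).
\bibitem{Sw} S. \'Swierczkowski. Topologies in free algebras. \emph{Proc. London Math. Soc.} (3) 14 (1964).
\bibitem{Trnkova72} V. Trnkov\'a. Non-constant continuous mappings of metric or compact Hausdorff spaces. \emph{Comment. Math. Univ. Carolin.} 13 (1972), 283--295.
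\bibitem{Trnkova94} V. Trnkov\'a. Semirigid spaces. \emph{Trans. Amer. Math. Soc.} 343 (1994), 305--325.
\end{thebibliography}

\end{document}
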